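\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bE}{\boldsymbol E}\newcommand{\bH}{\boldsymbol H}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\osc}{\operatorname{osc}}
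\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ta}{\mathrm{ta}}\newcommand{\no}{\mathrm{no}}
\newcommand{\MM}[1]{\ensuremath{(\mathrm M_{#1})}}

\title[Sharp regularity for Maxwell equations]{Sharp Sobolev regularity for nonautonomous Maxwell equations with perfectly conducting boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35Q61, 35B65}
\keywords{Maxwell equations, characteristic boundary, fractional Sobolev spaces, Sobolev multipliers, optimal boundary regularity}

\begin{document}
\begin{abstract}
We consider linear Maxwell equations with time- and space-dependent anisotropic coefficients and a perfectly conducting boundary. For every real $s\ge0$ we determine which $C^{1,\alpha}$-domains admit an $H^s$-theory. For $s\le1/2$ all of them do. For $s>1/2$ it is necessary and sufficient that the normal is a pointwise multiplier of $H^{s-1/2}$ on the boundary; no smallness is needed. If $s>3/2$, this means that the boundary is of class $H^{s+1/2}$. On such domains the solution has full regularity exactly when the data are compatible. The earlier theory required an integer order $m$, a boundary of class $C^{\max\{m,3\}+2}$, and stronger assumptions on the coefficients.
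\end{abstract}
\maketitle

\section{Introduction and main result}

In a linear medium filling a domain $G\subseteq\R^3$ with perfectly conducting walls, the electric and magnetic fields satisfy
\[
\partial_t(\varepsilon\bE)=\curl\bH-\varsigma\bE-\boldsymbol J,\qquad \partial_t(\mu\bH)=-\curl\bE,\qquad \bE\times\nu=0\ \text{ on }\partial G .
\]
The divergence conditions and the condition on $\mu\bH\cdot\nu$ only restrict the initial data, see \cite[Section~1]{Sp}. Put $u=(\bE,\bH)$, $Bu=\bE\times\nu$, and
\[
\cC u=(-\curl\bH,\curl\bE)=\sum_{j=1}^3A_j\partial_ju
\]
with constant symmetric matrices $A_j$. With $J=(0,T)$ and $\Omega=J\times G$ we are led to the problem
\begin{equation}\label{IBVP}
\left\{\begin{aligned}
A\partial_tu+\cC u+Du&=f&&\text{in }\Omega,\\
Bu&=g&&\text{on }J\times\partial G,\\
u(0)&=u_0&&\text{in }G,
\end{aligned}\right.
\end{equation}
where $A$ and $D$ are real $6\times6$ matrix functions and $A$ is symmetric and positive definite. We do not assume that $A$ is block diagonal.

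The boundary is characteristic, so the classical regularity theory \cite{RM} does not apply. Eller \cite{El} solved \eqref{IBVP} in $L^2$ for $g\in L^2(J,H^{1/2}(\partial G))$. Spitz \cite[Theorem~1.1]{Sp} proved full $H^m$-regularity for integers $m$, and based the quasilinear theory \cite{Sp2} on it. With $\tilde m=\max\{m,3\}$, he assumes that $\partial G$ is compact and of class $C^{\tilde m+2}$. His coefficients are Lipschitz, have a limit at infinity, and have their derivatives of orders $1,\dots,\tilde m$ in $L^\infty(J,L^2(G))$. Fractional orders were treated by Audiard \cite{Au} for smooth noncharacteristic problems, and by Burq and Schippa \cite{BS} for autonomous isotropic media in smooth domains.

More is known for static problems. Cheng and Shkoller \cite{CS} proved div-curl estimates on Sobolev-class domains, and Filonov \cite{Fi} studied how the singularities of the magnetic field depend on the H\"older class of the boundary. Maz'ya and Shaposhnikova \cite[Chapter~14]{MS} developed elliptic regularity for boundaries described by Sobolev multipliers and discussed its sharpness; see also \cite{BG}. In the low regularity range their sufficient conditions ask for a small multiplier norm.

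In this article we treat all real orders $s\ge0$ and find the exact condition on the boundary. Throughout, $G$ is a bounded or exterior domain whose boundary is compact and of class $C^{1,\alpha}$ for some $\alpha\in(0,1)$. For a function space $X$, let $\cM(X)$ consist of the bounded functions which act boundedly on $X$ by multiplication. Its norm is the sum of the supremum norm and the operator norm. For $s>1/2$ we introduce the following condition.
\begin{itemize}
\item[\MM s] Near each boundary point, after a rigid motion, $G$ coincides with $\{x_3>\psi(x')\}$ for a compactly supported $\psi\in C^{1,\alpha}(\R^2)$ with $\nabla\psi\in\cM(H^{s-1/2}(\R^2))$.
\end{itemize}
For $s\le1/2$ the condition \MM s is void. With $s'=(s-1)_+$ and $\partial=(\partial_t,\nabla)$, the coefficients have to satisfy $A=A^T\ge\eta>0$ and
\begin{equation}\label{coef}
\|A\|_{L^\infty}+\|\partial A\|_{\cM(H^{s'}(\Omega))}+\|\partial A\|_{\cM(L^2(J,H^{s'}(G)))}+\|D\|_{\cM(H^s(\Omega))}\le r .
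\end{equation}
We always write $s=m+\theta$ with $m\in\mathbb N_0$ and $0\le\theta<1$. Solutions are sought in
\[
\cG_s=\Big\{u\in\bigcap_{j=0}^mC^j(\bar J,H^{s-j}(G)):[\partial_t^mu]_\theta<\infty\Big\},\qquad [v]_\theta^2=\int_0^1\frac{\omega_v(h)^2}{h^{1+2\theta}}\,dh,
\]
where $\omega_v$ is the modulus of continuity of $v\colon\bar J\to L^2(G)$. The seminorm is omitted if $\theta=0$. We have $H^{s+1}(\Omega)\hookrightarrow\cG_s\hookrightarrow H^s(\Omega)$. Since $\nu$ is rough, boundary values are given as traces $g=BW$ of fields in $H^{s+1}(\Omega)$ or in the larger space
\[
\cW_s=L^2(J,H^{s+1}(G))\cap H^s(J,H^1(G)).
\]
Weak solutions and compatibility conditions are defined in Section~\ref{S2}.

\begin{theorem}\label{main}
Let $s\ge0$, let $G$ satisfy \MM s, and let $A$ and $D$ be as in \eqref{coef}. Take $f\in H^s(\Omega)$, $u_0\in H^s(G)$, and $g=BW$ with $W\in\cW$, where either
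\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cW=H^{s+1}(\Omega)$, or
\item $\cW=\cW_s$ and $\partial G$ is of class $B^{3/2}_{\infty,2}$. For $s\ge2$ this regularity already follows from \MM s.
\end{enumerate}
Then \eqref{IBVP} has a unique weak solution $u$. It belongs to $\cG_s$ if and only if the compatibility conditions \eqref{CC} hold, and in this case
\begin{equation}\label{est}
\|u\|_{\cG_s}\le C\big(\|f\|_{H^s(\Omega)}+\|W\|_{\cW}+\|u_0\|_{H^s(G)}+\kappa\big)
\end{equation}
with $C=C(G,s,T,\eta,r)$. Here $\kappa$ is the number in \eqref{CC} if $\theta=1/2$, and $\kappa=0$ otherwise.
\end{theorem}

The condition \MM s cannot be weakened, even in vacuum and for data which are compatible to all orders.

\begin{theorem}\label{conv}
Let $s>1/2$, $A=I$, $D=0$, $g=0$, and $u_0=0$. Fix $\chi\in C_c^\infty(J)$ with integral $1$. If the weak solution for $f(t,x)=\chi(t)F(x)$ satisfies $u(T)\in H^s(G)$ for every $F\in H^s(G)^6$, then $G$ fulfills \MM s.
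\end{theorem}

\begin{rem}
\begin{enumerate}[leftmargin=*]
\item For $s>3/2$ the space $H^{s-1/2}(\R^2)$ is an algebra, so \MM s says that $\partial G$ is of class $H^{s+1/2}$. For $1/2<s<3/2$, class $C^{1,\beta}$ suffices if $\beta>s-1/2$. It does not suffice if $\beta=s-1/2$, as lacunary series show.
\item The hypotheses of \cite[Theorem~1.1]{Sp} imply those of case (b). Indeed, on a $C^{\tilde m+2}$-boundary every tangential $g\in\bigcap_{j\le m}H^j(J,H^{m+1/2-j}(\partial G))$ equals $BW$, where $W\in\cW_m$ extends $(\nu\times g,0)$. Condition \eqref{coef} follows from Leibniz' rule and the inclusion $H^k(G)\cdot H^l(G)\subseteq L^2(G)$ for $k,l\ge0$ with $k+l\ge2$. For $m\ge2$ we thus lower the boundary regularity from $C^{\tilde m+2}$ to the optimal class $H^{m+1/2}$. For $m=1$, Lipschitz coefficients and a $C^{1,\beta}$-boundary with $\beta>1/2$ are enough. No limit at infinity is needed.
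\item Some points remain open. We do not know whether the extra regularity in (b) is needed for $s<2$, and we do not claim that \eqref{coef} is necessary. We also do not reproduce the weighted estimate of \cite{Sp} with its finer dependence of the constants; Corollary~\ref{short} is a partial substitute.
\end{enumerate}
\end{rem}

The proof combines time derivatives with elliptic estimates, as was done for a priori bounds in \cite{LPS}. Section~\ref{S2} constructs charts which preserve the operator $\cC$. Section~\ref{S3} contains the static estimates, where an oscillation argument in the spirit of Campanato replaces the smallness of the multiplier norm. There we also extend Eller's estimate to rough boundaries. In Section~\ref{S4} we recover the curl-free part of $u$ by a contraction argument and prove Theorem~\ref{main}. The passage to fractional orders, by interpolation and differentiation in time, follows the scheme of \cite{Au}. Theorem~\ref{conv} is proved in Section~\ref{S5}.

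\textbf{Notation:} We write $\dot A=\partial_tA$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Extension, trace, and interpolation theorems for Sobolev spaces are used freely, see \cite{LM,Tr}. The Littlewood--Paley pieces of a function $v$ are $v_k$, $k\ge0$. Dyadic squares or cubes $q$ of generation $k$ have side length $2^{-k}$. We recall that, for $0<\tau<n$ and arbitrary functions $w^k$,
\begin{equation}\label{sum}
\Big\|\sum_kw^k\Big\|_{H^\tau}^2\lesssim\sum_k4^{k\tau}\big(\|w^k\|^2+4^{-kn}\|w^k\|_{H^n}^2\big).
\end{equation}
We also use the Plancherel--P\'olya inequality $\sum_q|q|\sup_q|v_k|^2\lesssim\|v_k\|^2$, where $q$ runs through generation $k$.

\section{Compatibility conditions, function spaces, and localization}\label{S2}

Let $M$ be the restriction of $\cC$ to $\dom M=H_0(\curl)\times H(\curl)$. This operator is skew-adjoint on $L^2(G)^6$. A field $v\in\dom M\cap H^\tau$ with $\tau>1/2$ satisfies $Bv=0$, and $H^1$-fields with $Bv=0$ belong to $\dom M$. A \emph{weak solution} of \eqref{IBVP} is a function $u\in C(\bar J,L^2)$ such that, for all $t\in\bar J$, we have $\int_0^t(u-W)\in\dom M$ and
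\begin{equation}\label{weak}
A(t)u(t)-A(0)u_0+\cC\int_0^tu=\int_0^t(f+\dot Au-Du).
\end{equation}

\begin{lem}\label{mult}
Let $U$ be $G$, $\Omega$, $\R^n$, or a Lipschitz epigraph, and suppose that $\|a\|_\infty+\|\nabla a\|_{\cM(H^{s'}(U))}\le r$. For every $\epsilon>0$ we have
\[
\|av\|_{H^s}\le\big(C(U,s)\|a\|_\infty+\epsilon\big)\|v\|_{H^s}+C(U,s,r,\epsilon)\|v\| .
\]
If $a^{-1}$ is bounded, then $a^{-1}\in\cM(H^s(U))$.
\end{lem}
\begin{proof}
For $s\le1$ this follows from the Slobodeckij norm or the product rule, since $a$ is Lipschitz. For $s>1$ we argue by induction. We use $\|v\|_{H^s}\simeq\|v\|+\|\nabla v\|_{H^{s-1}}$, the formulas $\nabla(av)=a\nabla v+(\nabla a)v$ and $\nabla a^{-1}=-a^{-1}(\nabla a)a^{-1}$, and interpolate the lower order terms.
\end{proof}

By interpolation, \eqref{coef} and \MM s persist when $s$ is lowered. Moreover, \eqref{coef} bounds $\partial A(t)$ in $\cM(H^{s'}(G))$ for almost every $t$. By weak compactness the bound for $\nabla A(t)$ holds for every $t$, and $t\mapsto A(t)$ is Lipschitz with values in $\cM(H^{s'}(G))$.

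The formal time derivatives of $u$ at $t=0$ are $S_0=u_0$ and, for $1\le j\le m$,
\begin{equation}\label{jets}
\begin{split}
A(0)S_j={}&\partial_t^{j-1}f(0)-\cC S_{j-1}-\sum_{l=1}^{j-1}\tbinom{j-1}l\partial_t^lA(0)S_{j-l}\\
&-\sum_{l=0}^{j-1}\tbinom{j-1}l\partial_t^lD(0)S_{j-1-l}.
\end{split}
\end{equation}
For $v\in L^2(G)$, $W\in L^2(J,H^1)$, and $0<\theta<1$ we put $W_h=h^{-1}\int_0^hW$ and
\[
d(h)=\inf\{\|v-e\|+h\|\cC e\|:e-W_h\in\dom M\},\qquad \kappa_\theta(v,W)^2=\int_0^T\frac{d(h)^2}{h^{1+2\theta}}\,dh .
\]
The number $\kappa_\theta$ is subadditive in $(v,W)$ and depends on $W$ only through $BW$. The \emph{compatibility conditions} of order $s$ are
\begin{equation}\label{CC}
\begin{aligned}
&BS_j=\partial_t^jg(0)&&\text{for }0\le j<s-\tfrac12,\\
&\kappa:=\kappa_{1/2}(S_m,\partial_t^mW)<\infty&&\text{if }\theta=\tfrac12 .
\end{aligned}
\end{equation}
For integers $s$ they agree with those in \cite{Sp}. The second line plays the role of the Lions--Magenes type condition in \cite{Au}.

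\begin{lem}\label{comp}
Assume \eqref{coef}, and let $f\in H^s(\Omega)$, $W\in\cW_s$, and $u_0\in H^s(G)$. Then $\|S_j\|_{H^{s-j}}\lesssim\|f\|_{H^s}+\|u_0\|_{H^s}$ for $j\le m$. If $u\in\cG_s$ is a weak solution, then $\partial_t^ju(0)=S_j$, \eqref{CC} holds, and $\kappa\lesssim\|u\|_{\cG_s}+\|f\|_{H^s}$.
\end{lem}
\begin{proof}
For $v\in H^s(\Omega)$ define $f_0=f-Dv$ and $f_j=\partial_tf_{j-1}-\dot A\,\partial_t^jv$. By \eqref{coef},
\begin{equation}\label{fj}
\|f_j\|_{H^{s-j}(\Omega)}\lesssim\|f\|_{H^s}+\|v\|_{H^s},\qquad 0\le j\le m .
\end{equation}
Suppose that $S_0,\dots,S_{j-1}$ have been estimated, and choose $v\in H^{s+1/2}(\Omega)$ with these initial derivatives. By Leibniz' rule, \eqref{jets} reads $A(0)S_j=f_{j-1}(0)-\cC S_{j-1}$. The trace theorem and Lemma~\ref{mult} now bound $S_j$.

Let $u\in\cG_s$ be a weak solution and take $v=u$. Differentiation shows that $\partial_t^ju$ is a weak solution for the coefficients $(A,0)$ and the data $(f_j,\partial_t^jW,S_j)$, for $j\le m$. If $j<s-1/2$, then $B\partial_t^j(u-W)$ is continuous in time with values in $L^2(\partial G)$, and its time integrals vanish. This gives the first line of \eqref{CC}. For $\theta=1/2$ set $w=\partial_t^mu$ and insert $e=h^{-1}\int_0^hw$ into the definition of $d(h)$. Then \eqref{weak} yields
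\[
d(h)\lesssim\omega_w(h)+h\sup\|w\|+\int_0^h\|f_m\| ,
\]
and Hardy's inequality bounds $\kappa$.
\end{proof}

We turn to the boundary. Write $\varphi^{[k]}=4^k\varphi(2^k\cdot)$ for a function $\varphi$ on $\R^2$.

\begin{lem}\label{bdry}
Let $\sigma>0$ and let $b\in C^\alpha(\R^2)$ have compact support. Let $\varphi$ be a Schwartz function with spectrum in an annulus. If $\sigma\le1$, then
\begin{equation}\label{comm}
\sum_{k\ge1}4^{k\sigma}\|\varphi^{[k]}*(bv)-v\,(\varphi^{[k]}*b)\|^2\lesssim\|b\|_{C^\alpha}^2\|v\|_{H^\sigma}^2 .
\end{equation}
For all $\sigma>0$, the property $b\in\cM(H^\sigma)$ implies that $b\in H^\sigma$ and
\[
\sum_{k\ge1}4^{k\sigma}\|v\,(\varphi^{[k]}*b)\|^2\lesssim\|v\|_{H^\sigma}^2 .
\]
Conversely, if $\sigma\le1$ and $\sum_k4^{k\sigma}\|vb_k\|^2\lesssim\|v\|_{H^\sigma}^2$, then $b\in\cM(H^\sigma)$.
\end{lem}
\begin{proof}
Put $\delta_hv=v(\cdot-h)-v$. As $\varphi$ has mean zero, the difference in \eqref{comm} equals
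\[
b\,(\varphi^{[k]}*v)+\int\varphi^{[k]}(h)\,\delta_hb\,\delta_hv\,dh .
\]
The integral has norm at most $C2^{-k(\alpha+\sigma)}\|b\|_{C^\alpha}\|v\|_{H^\sigma}$, so that \eqref{comm} follows. It implies both remaining claims for $\sigma\le1$. A compactly supported multiplier lies in $H^\sigma$, which settles the case $\sigma>1$ because then $H^\sigma\hookrightarrow L^\infty$.
\end{proof}

In particular, a boundary of class $B^{3/2}_{\infty,2}$ satisfies \MM1, and every $C^{1,\alpha}$-boundary satisfies \MM s for $s<1/2+\alpha$.

Let $s>1/2$ and $\sigma=s-1/2$, and assume \MM s. Fix a boundary point and move it to the origin. We subtract the linear part $\ell$ of the graph function, cut off at a small radius, and halve $\alpha$. Near the origin, $G$ then agrees with $G'=\{x_3>\ell(x')+\psi(x')\}$. The new function $\psi$ has compact support, $\nabla\psi\in\cM(H^\sigma)$, and $\|\psi\|_{C^{1,\alpha}}\le\delta$ for a number $\delta>0$ as small as we wish. The slope of $\ell$ is bounded in terms of $G$. Take a Schwartz function $\vartheta$ with compact spectrum and $\vartheta(0)=1$, and set
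\begin{equation}\label{chart}
\Psi(y)=\sum_{k\ge0}\psi_k(y')\vartheta(2^ky_3),\qquad \Phi(y)=\big(y',y_3+\ell(y')+\Psi(y)\big).
\end{equation}
We have $\|\nabla\Psi\|_{C^\alpha}\lesssim\delta$. For small $\delta$, the map $\Phi$ is thus a diffeomorphism of $\R^3$ which sends $\R^3_+$ onto $G'$. Its Jacobian matrix is $P=P_0+\mathbf e_3\otimes\nabla\Psi$, where $P_0$ is constant and $\det P_0=1$.

The multiplier norm of $\nabla\psi$ need not be small. We compensate for this by changing the norm of $H^s$. Let $\gamma_k=|\nabla\psi_k|+2^k|\psi_k|$ and
\[
d\fm=\Big(\mathbf 1_{\{|y'|<1\}}+\sum_k4^{k\sigma}\gamma_k^2\Big)dy' .
\]
For $k\ge1$, the functions $\nabla\psi_k$ and $2^k\psi_k$ are sums of terms $\varphi^{[k]}*\partial_j\psi$. By Lemma~\ref{bdry}, the measure $\fm$ is finite and $H^\sigma(\R^2)\hookrightarrow L^2(\fm)$. Let $U_k(y')$ be the half ball in $\R^3_+$ with center $(y',0)$ and radius $2^{-k}$. For $v\in L^2(\R^3_+)$ we define
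\begin{gather*}
\osc_kv(y')=\inf_c\,|U_k|^{-1/2}\|v-c\|_{L^2(U_k(y'))},\\
\cO v=\|v\|+\sum_{k\ge0}\osc_kv,\qquad p(v)=\|\cO v\|_{L^2(\fm)} .
\end{gather*}
Note that $p(v)\ge\|v\|$. By telescoping, the mean of $|v|$ over any half ball centered at $(y',0)$ is at most $C\cO v(y')$.

\begin{lem}\label{osc}
For $v\in H^s(\R^3_+)$ we have $p(v)\le C_\psi\|v\|_{H^s}$. With constants $C$ independent of $\psi$ and $\delta$,
\[
p(av)\le C\|a\|_{C^\alpha}p(v),\qquad \|v\nabla\Psi\|_{H^s}\le C\delta\|v\|_{H^s}+Cp(v).
\]
\end{lem}
\begin{proof}
I) We extend $v$ to $\R^3$ by a combination of the reflections $v(y',-y_3/j)$, $1\le j\le n$, with $n$ large. Splitting $v=v_{\le k}+v_{>k}$ in $\osc_kv$, we find
\[
\sum_k\osc_kv\lesssim\sum_k\rho_k,\qquad \rho_k=2^{-k}\sup_{U_k}|\nabla v_k|+2^{3k/2}\|v_{>k}\|_{L^2(U_k)} .
\]
For a square $q\subset\R^2$ of generation $k$ put $c_q=\sup_q\rho_k$. The Plancherel--P\'olya inequality in $\R^3$ gives $8^{-k}\sum_qc_q^2\lesssim\|v_k\|^2+\|v_{>k}\|^2$. Choose smooth bumps $\zeta_q\ge\mathbf 1_q$ adapted to $q$. Then $V=\sum_{k,q}c_q\zeta_q$ dominates $\sum_k\rho_k$, and \eqref{sum} yields
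\[
\|V\|_{H^\sigma}^2\lesssim\sum_{k,q}4^{k\sigma}|q|c_q^2\lesssim\|v\|_{H^s}^2 .
\]
The first claim follows since $\fm$ is finite and $H^\sigma\hookrightarrow L^2(\fm)$. The second one is a consequence of $\osc_k(av)\le\|a\|_\infty\osc_kv+C2^{-k\alpha}\|a\|_{C^\alpha}\cO v$.

II) Let $\beta^k$ be the gradient of the $k$-th term of $\Psi$. We write
\[
v\nabla\Psi=\sum_l\Big(\sum_{k\le l}\beta^k\Big)v_l+\sum_k\beta^kv_{<k}.
\]
In both series the term of index $l$ or $k$ has its spectrum in a ball of radius $C2^l$ or $C2^k$, so that \eqref{sum} applies. The first series contributes $C\delta\|v\|_{H^s}$. For the second one we use
\[
|\beta^k(y)|\lesssim\gamma_k(y')\langle2^ky_3\rangle^{-5},\qquad |v_{<k}(y)|\lesssim\langle2^ky_3\rangle^4\,\cO v(y').
\]
The latter bound holds because $v_{<k}$ is the convolution of $v$ with a Schwartz kernel at scale $2^{-k}$, and the means of $|v|$ over balls centered at $(y',0)$ are at most $C\cO v(y')$. Integrating in $y_3$, we get $\sum_k4^{ks}\|\beta^kv_{<k}\|^2\lesssim p(v)^2$.
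\end{proof}

For every $\Lambda\ge1/\delta$, the expression
\begin{equation}\label{norm}
\|v\|_\Lambda=\|v\|_{H^s}+\Lambda\,p(v)
\end{equation}
is therefore an equivalent norm on $H^s(\R^3_+)$ in which multiplication by $\nabla\Psi$ has norm at most $C\delta$. By a Neumann series, the same is true for $P^{\pm1}-P_0^{\pm1}$ and $(\det P)^{\pm1}-1$. The chain rule and induction now show that $v\mapsto v\circ\Phi$ is an isomorphism from $H^\tau(G')$ onto $H^\tau(\R^3_+)$ for $0\le\tau\le s+1$. The maps
\[
\cT v=P^T(v\circ\Phi),\qquad \cT'v=(\det P)P^{-1}(v\circ\Phi),
\]
applied to $\bE$ and $\bH$ separately, are isomorphisms of the $H^\tau$-spaces for $0\le\tau\le s$. They obey the usual transformation rules
\begin{equation}\label{cov}
\cC\cT=\cT'\cC,\qquad \cT\nabla\phi=\nabla(\phi\circ\Phi),\qquad \langle\cT v,\cT'w\rangle=\langle v,w\rangle ,
\end{equation}
and $\cT$ preserves $\dom M$. A coefficient $a$ is transformed into
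\[
\tilde a=\cT'a\cT^{-1}=(\det P)P^{-1}(a\circ\Phi)P^{-T}.
\]

\section{A priori estimates}\label{S3}

We begin with the static problem. For $\phi=(\phi_1,\phi_2)$ we write $\nabla\phi=(\nabla\phi_1,\nabla\phi_2)$. On the half-space we look for $\phi\in H^1_0\times H^1$ with
\begin{equation}\label{ell}
\langle a\nabla\phi,\nabla\varphi\rangle+\langle\phi,\varphi\rangle=\langle w,\nabla\varphi\rangle+\langle h,\varphi\rangle\qquad\text{for all }\varphi\in H^1_0\times H^1 .
\end{equation}

\begin{lem}\label{half}
Let $a$ be a constant, symmetric, positive definite matrix. Then
\begin{equation}\label{ellest}
\|\phi\|_{H^{\tau+1}}\le C\big(\|w\|_{H^\tau}+\|h\|_{H^{(\tau-1)_+}}\big),\qquad \tau\ge0 .
\end{equation}
If $h=0$, then also $\cO(\nabla\phi)\le C\,\cO w$ pointwise. The constants depend only on $\tau$ and on the ellipticity bounds of $a$.
\end{lem}
\begin{proof}
For integers $\tau$ one takes tangential difference quotients and solves the equation for $\partial_3^2\phi$, whose coefficient is positive definite. Interpolation gives \eqref{ellest}.

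Let $h=0$ and fix $y'$. Let $c_k$ be the mean of $w$ on $U_k$. Take a cutoff $\zeta_k$ which equals $1$ on $U_{k+1}$ and $0$ outside $U_k$, and put $z^k=\zeta_k(w-c_k)$ for $k\ge0$ and $z^{-1}=w$. Set $o_k=\osc_kw$ and $o_{-1}=\|w\|$. For $k\ge-1$, the function $w^k=z^k-z^{k+1}$ is constant on $U_{k+2}$, and $\|z^k\|+\|w^k\|\lesssim2^{-3k/2}o_k$.

The solution $\phi^k$ for the datum $w^k$ thus has $H^1$-norm at most $C2^{-3k/2}o_k$. We rescale $U_{k+2}$ to unit size, subtract the mean of $\phi^k_2$, and apply Poincar\'e's inequality and the local version of \eqref{ellest}. This gives $|\nabla^2\phi^k|\lesssim2^ko_k$ on $U_{k+3}$. Now write $w=z^n+\sum_{k<n}w^k$. We use the pointwise bound for $k\le n-3$ and the $L^2$-bound for the other terms, and obtain
\[
\osc_n\nabla\phi\lesssim\sum_{k=-1}^n2^{k-n}o_k .
\]
Summation over $n$ finishes the proof.
\end{proof}

Let $N$ be the closure of $\nabla(H^1_0(G)\times H^1(G))$ in $L^2(G)^6$. We have $N\subseteq\ker M$, so $N$ is orthogonal to the range of $M$. For a bounded symmetric $a\ge\eta$ and $w\in L^2$, let $\cP_aw$ be the unique $z\in N$ with $az-w\perp N$.

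\begin{prop}\label{proj}
Let $s>1/2$ and assume \MM s. Let $a=a^T\ge\eta$ satisfy $\|a\|_\infty+\|\nabla a\|_{\cM(H^{s'}(G))}\le r$. Then $\cP_a$ is bounded on $H^\tau(G)$ for $0\le\tau\le s$, with norm at most $C(G,s,\eta,r)$.
\end{prop}
\begin{proof}
I) Consider a chart \eqref{chart} and a boundary point $x_*$ in its range of validity. Let $\zeta$ be a cutoff at scale $\rho$ around $x_*$, and put $b=\zeta(a-a(x_*))$. Let $\tilde a$ be the transform of $a(x_*)+b$, and let $a_0=P_0^{-1}a(x_*)P_0^{-T}$. Denote by $S$ the map $w\mapsto\nabla\phi$ of Lemma~\ref{half} for $a_0$ and $h=0$. Its norm in $L^2$ and in $\|\cdot\|_\Lambda$ is at most $C_*=C_*(G,s,\eta,r)$, \emph{independently of $\psi$ and $\Lambda$}.

In both norms, the part of $\tilde a-a_0$ which does not contain $b$ is a multiplier of norm at most $C\delta$. We fix $\delta$ such that $C\delta\le1/(4C_*)$, and then a finite atlas. Next, $\|b\|_{C^\alpha}\lesssim\rho^{1-\alpha}$. By Lemmas~\ref{mult} and~\ref{osc}, the part containing $b$ also has norm at most $1/(4C_*)$ if we first take $\rho$ small and then $\Lambda$ large. Hence $I+S(\tilde a-a_0)$ is inverted by its Neumann series on $L^2$ and on $H^s$. By interpolation the inverse is bounded on $H^\tau$. It follows that \eqref{ellest} holds for the coefficient $\tilde a$ and $0\le\tau\le s$. The same argument, without charts, works on $\R^3$ for interior points.

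II) Let $w\in H^\tau$, and suppose that $z=\cP_aw$ belongs to $H^{(\tau-1)_+}$. Take a cutoff $\chi$ supported in a small chart cylinder or ball on which $\zeta=1$. There $z=\nabla\phi$, where $\phi_1$ vanishes on $\partial G$. After subtracting the free constants, Poincar\'e's inequality bounds $\phi$ by $z$. We have
\[
\langle a\nabla(\chi\phi),\nabla\varphi\rangle=\langle\chi w+a(\phi\nabla\chi),\nabla\varphi\rangle+\langle(w-az)\cdot\nabla\chi,\varphi\rangle .
\]
We transform this identity by \eqref{cov} and add the zero order term of \eqref{ell} to both sides. Step I) then bounds $\chi z$ in $H^\tau$ by the local norms of $w$ in $H^\tau$ and of $z$ in $H^{(\tau-1)_+}$. Summing squares over a uniformly locally finite partition of unity, we get
\[
\|z\|_{H^\tau}\lesssim\|w\|_{H^\tau}+\|z\|_{H^{(\tau-1)_+}} .
\]
Starting from $L^2$, finitely many such steps prove the claim.
\end{proof}

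The next lemma is a version of the decomposition of Birman and Solomyak \cite{BiS}. We put $\cD=\dom M+H^1$ if \MM1 holds, and $\cD=\dom M$ otherwise.

\begin{lem}\label{dec}
Let $s>1/2$ and assume \MM s; if \MM1 holds, let $s\ge1$. There is a linear operator $\cR$, bounded on $H^\tau(G)$ for $0\le\tau\le s$, such that $u-\cR u\in N$ for all $u\in L^2$ and the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\cR u\|_{H^\tau}\lesssim\|u\|_{H^{\tau-1}}+\|Mu\|_{H^{\tau-1}}$ for $u\in\dom M$ and $1\le\tau\le s$.
\item $\cR$ maps $(L^2,\cD)_{\tau,2}$ boundedly into $H^\tau$ if $0<\tau<1$ and $\tau\le s$.
\item If $1/2<\tau\le s$, then $\|\cR u\|_{C^\gamma(\bar G)}\lesssim\|u\|_{H^\tau}+\|Mu\|_{H^\tau}$ for $u\in\dom M$ and some $\gamma>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a finite partition of unity $(\chi_i)$ in which $\chi_0$ vanishes near $\partial G$ and the other functions are supported in charts. For $i\ge1$ put $u^i=\cT(\chi_iu)$. Let $\phi$ solve \eqref{ell} with $a=I$, $w=u^i$, and $h=0$, and set $v=u^i-\nabla\phi$. Choose a cutoff $\zeta$, supported in the chart, which equals $1$ on the support of $\chi_i\circ\Phi$, and define
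\[
r^i=u^i-\nabla(\zeta\phi)=\zeta v-\phi\nabla\zeta .
\]
For $i=0$ we do the same on $\R^3$ with $\cT=I$. Then $\cR u=\sum_i\cT^{-1}r^i$ is bounded on $H^\tau$ by \eqref{ellest}, and $u-\cR u\in N$ by \eqref{cov}.

Let $u\in\dom M$. Then $\cC v=\cT'\cC(\chi_iu)$ and $\div v=-\phi$. The electric part of $v$ has vanishing tangential trace, and its magnetic part has vanishing normal trace. Reflection shows that $v\in H^1$. For two $H^1$-fields on the half-space with the same one of these boundary conditions, we have
\[
\langle\nabla v,\nabla\varphi\rangle=\langle\curl v,\curl\varphi\rangle+\langle\div v,\div\varphi\rangle .
\]
Each component of $v$ therefore solves the Dirichlet or the Neumann part of \eqref{ell} with $a=I$. Here $h$ is that component, and $w$ consists of entries of $\cC v$ and $\div v$. So \eqref{ellest} implies
\[
\|r^i\|_{H^\tau}\lesssim\|u\|_{H^{\tau-1}}+\|Mu\|_{H^{\tau-1}},\qquad 1\le\tau\le s+1 .
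\]
This gives (i). It also gives (iii), by Sobolev's embedding and $P\in C^\alpha$. Finally, $u\mapsto r^i$ maps $L^2$ to $L^2$ and $\cD$ to $H^1$. We interpolate this map before applying $\cT^{-1}$, and obtain (ii).
\end{proof}

Case (b) of Theorem~\ref{main} rests on a hidden trace estimate, which for Lipschitz coefficients goes back to Eller \cite{El}. We allow the gradient of $A$ to blow up at the boundary.

\begin{lem}\label{trace}
Let $A$ be symmetric on $\R\times\R^3_+$ with $\eta\le A\le r$ and $|\dot A|\le r$. Assume that $1+|\partial A|\le\omega(y_3)$ for $0<y_3<1$, where $\omega\in L^2(0,1)$. If $v$, $\partial_tv$, and $\cC v$ belong to $L^2(\R\times\R^3_+)$, then $F=A\partial_tv+\cC v$ satisfies
\[
\|A_3v|_{y_3=0}\|_{L^2(\R,H^{-1/2}(\R^2))}\le C(\eta,r,\|\omega\|_{L^2})\big(\|v\|+\|F\|\big).
\]
\end{lem}
\begin{proof}
I) Split $v$ into $v_\ta=(E_1,E_2,H_1,H_2)$ and $v_\no=(E_3,H_3)$. The matrix $A_3$ annihilates $v_\no$ and acts on $v_\ta$ as an invertible symmetric matrix $A_\ta$. Let $(\lambda,\xi)$ be dual to $(t,y')$, and let $\Pi$ be the Fourier projection onto the cone $|\xi|\le\eta|\lambda|/2$. Take a real even symbol $\chi$ of order $0$ which is supported in this cone and equals $1$ for $|\lambda|\ge C\langle\xi\rangle$.

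The equation bounds $\partial_3v_\ta$ in $L^2(\R_+,H^{-1}(\R^3))$, and hence the trace of $v_\ta$ in $H^{-1/2}(\R^3)$. This controls $(1-\Op\chi)v_\ta$, since $\langle(\lambda,\xi)\rangle\simeq\langle\xi\rangle$ on the support of $1-\chi$. It remains to estimate $w=(\Op\chi)v$.

II) From now on, norms are taken in $(t,y')$ for fixed $y_3$. On the range of $\Pi$, the operator
\[
\cH=\Pi A\Pi+(A_1\partial_1+A_2\partial_2)\partial_t^{-1}
\]
is bounded and self-adjoint with $\cH\ge\eta/2$. We have
\[
\cH\partial_tw+A_3\partial_3w=F_1:=(\Op\chi)F+\Pi[A,\Op\chi]\partial_tv .
\]
By the theorem of Coifman and Meyer \cite{CM}, the commutator of a Lipschitz function $a$ with an operator of class $S^1_{1,0}$ is bounded on $L^2$ by $C\|a\|_{W^{1,\infty}}$. Applied to $(\Op\chi)\partial_t$, it gives $\|F_1\|\lesssim\|F\|+\omega\|v\|$.

The Schur complement $\cS=\cH_{\ta,\ta}-\cH_{\ta,\no}\cH_{\no,\no}^{-1}\cH_{\no,\ta}$ is bounded and at least $\eta/2$. It inherits from $\cH$ that $[\partial_t,\cS]$ is bounded and that $\|\cS(y_3)-\cS(\tilde y_3)\|\lesssim|\int_{\tilde y_3}^{y_3}\omega|$. We eliminate $\partial_tw_\no$ and find for $z=\cS w_\ta$ the equation
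\[
\partial_tz+A_\ta\partial_3w_\ta=F_2,\qquad \|F_2\|\lesssim\|F\|+\omega\|v\| .
\]
The function $e(y_3)=\langle\cS w_\ta,w_\ta\rangle\simeq\|w_\ta\|^2$ is absolutely continuous. Since $\langle z,A_\ta^{-1}\partial_tz\rangle=0$, it satisfies $|e'|\lesssim\omega e+e^{1/2}\|F_2\|$. Gronwall's lemma yields
\[
e(0)^{1/2}\lesssim e(y_3)^{1/2}+\int_0^1\big(\|F\|+\omega\|v\|\big).
\]
We average over $y_3\in(0,1)$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{L2}
Assume \eqref{coef} with $s=0$, and let $f\in L^2(\Omega)$ and $u_0\in L^2(G)$. Let either $W=0$, or let $W\in L^2(J,H^1)$ and $\partial G$ be of class $B^{3/2}_{\infty,2}$. Then \eqref{IBVP} has a unique weak solution, and
\[
\|u(t)\|\lesssim\|u_0\|+\|f\|_{L^1((0,t),L^2)}+\|W\|_{L^2(J,H^1)} .
\]
\end{prop}
\begin{proof}
By Picard iteration and Gronwall's lemma it suffices to treat $D=0$.

I) Let $W=0$, $u_0\in\dom M$, and $f\in H^1(J,L^2)$. We replace $M$ by its bounded skew-adjoint spectral truncations $M_n$ and solve the resulting ordinary differential equations. The identity
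\[
\tfrac d{dt}\langle Au_n,u_n\rangle=\langle\dot Au_n+2f,u_n\rangle
\]
and its analogue for $\partial_tu_n$ bound $u_n$, $\partial_tu_n$, and $M_nu_n$ in $L^\infty(J,L^2)$. A weak$^*$ limit is a solution in $W^{1,\infty}(J,L^2)\cap L^\infty(J,\dom M)$. We call such solutions strong. They satisfy the energy identity, so that weak solutions for general $f$ and $u_0$ arise by density.

II) Extend $A$ constantly in time, and let $v$ be a strong solution of $A\partial_tv+Mv=0$ on $\R$ with prescribed value $v(t)\in\dom M$. Every weak solution $u$ satisfies
\begin{equation}\label{dual}
\langle Au,v\rangle\big|_0^t=\int_0^t\big(\langle f+\dot Au,v\rangle-\mathfrak b(W,v)\big),\qquad \mathfrak b(W,v)=\langle\cC W,v\rangle+\langle W,\cC v\rangle ,
\end{equation}
as one sees by mollifying $v$ in time. With Gronwall's lemma this proves uniqueness.

III) Let $\partial G$ be of class $B^{3/2}_{\infty,2}$. In \eqref{chart} we then have
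\[
|\nabla P|\lesssim\sum_kc_k2^{k/2}\langle2^ky_3\rangle^{-2},\qquad c_k=2^{3k/2}\|\psi_k\|_\infty ,
\]
and the right-hand side lies in $L^2(\R_+)$ because $(c_k)\in\ell^2$. Moreover, $\cT$ is bounded on $H^1$ by \MM1. We localize $W$ in space, localize $v$ in time and space, and replace $A$ by $I$ outside the chart using a cutoff. By \eqref{cov} the form $\mathfrak b$ is invariant under $\cT$, and on the half-space it is the boundary pairing of $-A_3v$ with $W$. Lemma~\ref{trace} thus gives
\[
\int_J|\mathfrak b(W,v)|\lesssim\|W\|_{L^2(J,H^1)}\|v(t)\| .
\]
The estimate now follows from \eqref{dual} and Gronwall's lemma. For $W\in C_c^\infty(J,H^1)$, a solution is obtained from step I) by subtracting $W$. The general case follows by density.
\end{proof}

\section{Regularity of solutions}\label{S4}

Until the proof of Theorem~\ref{main} we assume \MM s and \eqref{coef}, and that either $W=0$ or we are in case (b). We write $R$ for the bracket on the right-hand side of \eqref{est}, with $\cW=\cW_s$. If $s<1$, we apply Proposition~\ref{proj} and Lemma~\ref{dec} with a possibly larger exponent in $(1/2,1]$, namely with $1$ whenever \MM1 holds. This is allowed, since $A(t)$ is Lipschitz and the boundary condition holds for some exponent above $1/2$.

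\begin{lem}\label{time}
Let $D=0$, $f\in H^1(J,L^2)$, $W\in H^1(J,H^1)$, and $u_0-W(0)\in\dom M$. Then $u\in C^1(\bar J,L^2)$ and $u-W\in C(\bar J,\dom M)$. The derivative $\partial_tu$ is the weak solution for the coefficients $(A,\dot A)$ and the data $(\partial_tf,\partial_tW,S_1)$.
\end{lem}
\begin{proof}
Let $v$ be the latter solution and put $w=u_0+\int_0^tv$. Then $w(t)-W(t)\in\dom M$. Equation \eqref{weak} for $v$ says that $Av+\cC w=f$, because $A(0)S_1+\cC u_0=f(0)$. Hence $w=u$ by uniqueness.
\end{proof}

The equation controls $\cR u$ through $\partial_tu$. The main step is to recover the curl-free remainder. For an interval $I\subseteq J$, let $Z(I)$ be the space $\cG_s$ over $I$ if $0<s<1$, and let $Z(I)=C(\bar I,H^s)\cap C^1(\bar I,H^{s-1})$ if $s\ge1$.

\begin{prop}\label{static}
Let $s>0$, $D=0$, $f\in H^s(\Omega)$, $W\in\cW_s$, and $u_0\in H^s(G)$. If the weak solution satisfies $\cR u\in Z(J)$, then $u\in C(\bar J,H^s)$ and
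\[
\sup_t\|u(t)\|_{H^s}\lesssim\|\cR u\|_{Z(J)}+\|f\|_{H^s}+\|W\|_{\cW_s}+\|u_0\|_{H^s}.
\]
\end{prop}
\begin{proof}
I) Let $I=(t_0,t_1)$ have length at most $1$, and assume that $u(t_0)\in H^s$. Put $a=A(t_0)$, $F=f-\cC W\in H^s(\Omega)$, and
\[
Vv(t)=(a-A(t))v(t)+\int_{t_0}^t\dot Av .
\]
By \eqref{weak}, the function $au(t)-au(t_0)-\int_{t_0}^tF-Vu(t)$ lies in the range of $M$, and so it is orthogonal to $N$. Since $u-\cR u\in N$, we infer
\begin{equation}\label{fix}
u=u^*+\cP_aVu,\qquad u^*=\cR u+\cP_a\Big(au(t_0)-a\cR u+\int_{t_0}^tF\Big).
\end{equation}
The operator $\cP_a$ does not depend on $t$. By Proposition~\ref{proj} it is bounded on $Z(I)$, and $u^*\in Z(I)$. The norm of $V$ on $C(\bar I,L^2)$ is $O(|I|)$. We show below that its norm on $Z(I)$ also tends to zero with $|I|$, uniformly in $t_0$. For small $|I|$, the Neumann series for \eqref{fix} then converges in both spaces, so that $u\in Z(I)$. Finitely many such steps cover $J$ and prove the assertion.

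II) Let $s\ge1$ and $v\in Z(I)$. We have $\partial_tVv=(a-A)\partial_tv$. An integration by parts in time, justified by mollifying $v$ in $t$, yields
\[
\nabla Vv(t)=(a-A(t))\nabla v(t)+\int_{t_0}^t\big(\dot A\,\nabla v+(\nabla a-\nabla A)\partial_tv\big).
\]
No second derivative of $A$ appears. By \eqref{coef}, both expressions belong to $C(\bar I,H^{s-1})$ with norm at most $C|I|\,\|v\|_{Z(I)}$.

III) Let $0<s<1$ and $v\in Z(I)$. From
\[
\omega_{Vv}(h)\lesssim|I|\,\omega_v(h)+\min\{h,|I|\}\sup\|v\|
\]
we get $[Vv]_s\lesssim|I|^{1-s}\|v\|_{Z(I)}$. Interpolation between $L^2$ and $H^1$ shows that $\|A(t)-A(t')\|_{\cM(H^s)}\lesssim|t-t'|^{1-s}$. This handles the first term of $V$ in $C(\bar I,H^s)$.

For the second term, note that $v\mapsto\int_{t'}^t\dot Av$ maps $L^2(\Omega)$ into $L^2(G)$ with norm at most $C|t-t'|^{1/2}$. It maps $H^1(\Omega)$ into $H^1(G)$ with bounded norm, because
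\[
\nabla\int_{t'}^t\dot Av=(\nabla A)v\big|_{t'}^t+\int_{t'}^t\big(\dot A\,\nabla v-(\nabla A)\partial_tv\big).
\]
Its norm from $H^s(\Omega)$ to $H^s(G)$ is therefore at most $C|t-t'|^{(1-s)/2}$. We apply this to the extension of $v$ to $J$ by its values at the endpoints of $I$, whose $H^s(\Omega)$-norm is at most $C\|v\|_{Z(I)}$. Thus $V$ has norm $O(|I|^{(1-s)/2})$ on $Z(I)$.
\end{proof}

\begin{lem}\label{base}
Let $0<s<1$ and $D=0$. For compatible data we have $u\in\cG_s$ and $\|u\|_{\cG_s}\lesssim R$.
\end{lem}
\begin{proof}
I) We first show that $\kappa_s(u_0,W)\lesssim R$. For $s=1/2$ this holds by the definition of $R$. Otherwise put $w_0=0$ if $s<1/2$ and $w_0=W(0)$ if $s>1/2$. Let $K$ be the $K$-functional of the couple $(L^2,\dom M)$. Cutting off in a boundary layer of width $h$, one sees that $K(h,w)\lesssim h^{1/2}\|w\|_{H^1}$. Hence
\[
d(h)\lesssim K(h,u_0-w_0)+h^{1/2}\|W_h-w_0\|_{H^1}+h\|w_0\|_{H^1}.
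\]
By Hardy's inequality, the last two terms contribute at most $C\|W\|_{H^s(J,H^1)}$ to $\kappa_s$. It remains to check that $u_0-w_0\in(L^2,\dom M)_{s,2}$. For $s<1/2$ this follows from $H^s=(L^2,H^1_0)_{s,2}$. For $s>1/2$ we have $B(u_0-w_0)=0$. After localizing and applying $\cT$, the components $E_1$ and $E_2$ have trace zero and so lie in $(L^2,H^1_0)_{s,2}$. The other components lie in $(L^2,H^1)_{s,2}$. As $\cT$ preserves $L^2$ and $\dom M$, the claim follows.

II) Let $X_0$ and $X_1$ be the spaces of data $(f,W,u_0)$ in Proposition~\ref{L2} and in Lemma~\ref{time}, with their natural norms. We extend $f$ and $W$ beyond $T$ and replace them by their means over $(t,t+h)$. We further replace $u_0$ by an almost minimizer $e$ in the definition of $d(h)$. The new data belong to $X_1$. This decomposition and step I) show that $(f,W,u_0)\in(X_0,X_1)_{s,2}$ with norm at most $CR$.

The solution operator maps $X_0$ into $C(\bar J,L^2)$, and $X_1$ into $C^1(\bar J,L^2)\cap C(\bar J,\cD)$. By interpolation, $[u]_s\lesssim R$ and $u\in C(\bar J,(L^2,\cD)_{s,2})$ with the same bound. Lemma~\ref{dec}(ii) gives $\cR u\in Z(J)$, and Proposition~\ref{static} concludes the proof.
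\end{proof}

\begin{lem}\label{lower}
Let $s>0$. Suppose that compatible data yield $u\in\cG_s$ and $\|u\|_{\cG_s}\lesssim R$ for the coefficients $(A,0)$. Then the same is true for $(A,D)$.
\end{lem}
\begin{proof}
Let $Y$ consist of the functions whose extension by zero belongs to $H^s((-\infty,T)\times G)$. It is known that $Y=\{y\in H^s(\Omega):t^{-s}y\in L^2(\Omega)\}$, see \cite{LM,Tr}. Multiplication by $D$ is thus bounded on $Y$. Let $|y|_t$ be the norm in $H^s((-\infty,t)\times G)$. For $y\in Y$, let $\cS y$ be the solution for the coefficients $(A,0)$ and the data $(y,0,0)$. These data are compatible and have $S_j=0$ for all $j\le m$.

We can extend $y$ from $(-\infty,t)$ by reflection, with a bound independent of $t$. Since $\cS$ is causal, we get $\|\cS Dy\|_{\cG_s(0,t)}\lesssim|y|_t$. For a function $z\in\cG_s$ whose initial derivatives vanish up to order $m$, the Slobodeckij norm written with backward differences gives $|z|_t^2\lesssim\int_0^t\|z\|_{\cG_s(0,t')}^2dt'$. Together,
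\[
|\cS Dy|_t^2\le C\int_0^t|y|_{t'}^2\,dt',\qquad\text{and hence}\qquad |(\cS D)^ny|_T^2\le\frac{(CT)^n}{n!}|y|_T^2 .
\]

Now choose $v^0\in H^{s+1/2}(\Omega)$ with $\partial_t^jv^0(0)=S_j$ for $j<s$ and norm at most $CR$. The data $(f-Dv^0,W,u_0)$ for the coefficients $(A,0)$ have the same $S_j$, so they are compatible. Let $v^1\in\cG_s$ be their solution. The initial derivatives of $y=v^1-v^0$ of order less than $s$ vanish. If $\theta>0$, then also $\partial_t^my\in C^\theta(\bar J,L^2)$. In all cases $y\in Y$ with $|y|_T\lesssim R$. The series
\[
u=v^1+\sum_{n\ge1}(-\cS D)^ny
\]
converges in $\cG_s$, has norm at most $CR$, and solves \eqref{IBVP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The remark in (b) follows from $H^{5/2}(\R^2)\hookrightarrow B^{3/2}_{\infty,2}$. In case (a), the function $W\in\cG_s$ solves \eqref{IBVP} with a right-hand side in $H^s(\Omega)$. By Lemma~\ref{comp} its data are compatible, with $\kappa\lesssim\|W\|_{H^{s+1}}$. Subtracting it, we may assume that $W=0$. Existence and uniqueness now follow from Proposition~\ref{L2}, and the necessity of \eqref{CC} from Lemma~\ref{comp}.

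We prove sufficiency and \eqref{est} by induction on $m$. For $s<1$ they follow from Proposition~\ref{L2} and Lemmas~\ref{base} and~\ref{lower}. Let $s\ge1$. By Lemma~\ref{lower} we may assume that $D=0$. Lemma~\ref{time} shows that $\partial_tu$ solves the problem with coefficients $(A,\dot A)$ and data $(\partial_tf,\partial_tW,S_1)$. These satisfy the hypotheses of order $s-1$, since $\cW_s\hookrightarrow H^1(J,H^s)$. By Pascal's rule, \eqref{jets} produces the functions $S_{j+1}$ for them, so they are compatible of order $s-1$.

The induction hypothesis gives $\partial_tu\in\cG_{s-1}$. Consequently, $u-W$ and
\[
M(u-W)=f-\cC W-A\partial_tu
\]
belong to $C(\bar J,H^{s-1})$, while $W\in C(\bar J,H^s)$. Lemma~\ref{dec}(i) then yields $\cR u=\cR(u-W)+\cR W\in Z(J)$. By Proposition~\ref{static} we have $u\in C(\bar J,H^s)$, and so $u\in\cG_s$. Each step comes with the bound $CR$.
\end{proof}

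Fixed point arguments require that the leading constant depends only on the initial values of the coefficients. We record such a bound.

\begin{cor}\label{short}
Let $s=m\ge1$ and $W=0$ in Theorem~\ref{main}, and let the data be compatible. Then
\[
\sum_{j=0}^m\|\partial_t^ju(t)\|_{H^{m-j}}\le C_0\sum_{j=0}^m\|S_j\|_{H^{m-j}}+C\sqrt t\,\big(\|f\|_{H^m}+\|u_0\|_{H^m}\big),
\]
where $C_0$ depends only on $G$, $m$, $\eta$, and $\|A(0)\|_\infty+\|\nabla A(0)\|_{\cM(H^{m-1}(G))}$.
\end{cor}
\begin{proof}
The function $v_j=\partial_t^ju$ solves the problem with $D=0$ and the source $f_j$ of \eqref{fj}, which is bounded by $CR$ in $H^{m-j}(\Omega)$. For $j=m$ the claim follows from the energy identity. Let $j<m$. Up to errors $O(\sqrt tR)$ in $H^{m-j-1}$, we have $v_j(t)=S_j$ and
\[
Mv_j(t)=f_j(t)-A(t)v_{j+1}(t)=\cC S_j+A(0)\big(S_{j+1}-v_{j+1}(t)\big).
\]
We insert this into Lemma~\ref{dec}(i) and use \eqref{fix} for $v_j$ with $t_0=0$. The terms $Vv_j$ and $\int_0^tf_j$ are $O(\sqrt tR)$ in $H^{m-j}$. Downward induction on $j$ gives the result.
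\end{proof}

\section{Necessity of the boundary regularity}\label{S5}

The electric field is normal to the boundary. Where it does not vanish, it therefore passes its regularity on to $\nu$. To obtain the multiplier property, we construct solutions whose boundary values dominate a given function.

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $\sigma=s-1/2$, and fix $s_0\in(1/2,1)$ with $s_0\le s$ such that \MM{s_0} holds. By the closed graph theorem, the operator
\[
UF=u(T)=\int\chi(t)e^{-(T-t)M}F\,dt
\]
is bounded on $H^s(G)$. Let $Q=\cP_I$ be the orthogonal projection onto $N$. Since $N\subseteq\ker M$, we have $UF=QF+v$, where $v\perp N$ and $\|M^jv\|\lesssim\|F\|$ for all $j$.

I) Every $y\in\dom M$ with $y\perp N$ equals $(I-Q)\cR y$. By Proposition~\ref{proj} and Lemma~\ref{dec}(ii) it satisfies $\|y\|_{H^{s_0}}\lesssim\|y\|+\|My\|$. We apply this to $v$ and $Mv$. Lemma~\ref{dec}(iii) then gives $\|\cR v\|_{C^\gamma}\lesssim\|F\|$. The electric part of $Q\cR v$ is the gradient of a function $\phi$ which vanishes on $\partial G$ and solves $\Delta\phi=\div w$, where $w$ is the electric part of $\cR v$. In a $C^{1,\alpha}$-domain, the Schauder estimates \cite[Section~8.11]{GT} bound $\nabla\phi$ in a H\"older norm near $\partial G$ by $\|w\|_{C^\gamma}+\|\nabla\phi\|$. Thus the electric part of $v=\cR v-Q\cR v$ is continuous on $\partial G$ and bounded there by $C\|F\|$.

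II) Fix a boundary point and a local graph function $\psi$ with Lipschitz constant $L$. Let $\mathbb B$ be a small disc around the base point. Take $0\le\zeta_1\in C_c^\infty(\{|x'|<1\})$ with $\zeta_1(0)=1$. Take $\zeta_2\in C_c^\infty(\R)$ which equals $1$ on $[-L-1,L+1]$ and is nonincreasing on $\R_+$. For a dyadic square $q$ of generation $k\ge k_0$ with center $x_q'$ which meets $\mathbb B$, we define
\[
F_q=(w_q,0),\qquad w_q(x)=\zeta_1\big(2^k(x'-x_q')\big)\,\zeta_2\big(2^k(x_3-\psi(x_q'))\big)\,\mathbf e_3 .
\]
Here $k_0$ is so large that all supports lie in the coordinate neighborhood. In $G$ we have $-\div w_q\ge0$. Moreover, $-\div w_q\ge c2^k$ on a ball of radius $c2^{-k}$ at height comparable to $2^{-k}$ above $q$.

Now $QF_q=(\nabla\phi_q,0)$, where $\Delta\phi_q=\div w_q$ and $\phi_q=0$ on $\partial G$. The maximum principle gives $\phi_q\ge0$, and $\phi_q\ge c2^{-k}$ on the concentric ball of half the radius. We use Hopf's lemma for $C^{1,\alpha}$-domains \cite{Wi} in the following form. If a nonnegative superharmonic function vanishes on a boundary patch and is at least $1$ on a fixed interior ball, then its inner normal derivative on a smaller patch has a positive lower bound, which depends only on the configuration and the $C^{1,\alpha}$-norm of the boundary. After a dilation by $2^k$ it shows that $\partial_3\phi_q\ge c$ on the graph over $q$, with $c>0$ independent of $q$. On the rest of the graph we have $\partial_3\phi_q\ge0$.

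Consider a finite sum $F=\sum c_qF_q$ with $c_q\ge0$, and let $\cE(x')$ be the electric part of $UF$ at $(x',\psi(x'))$. The function $\cE$ is continuous. Step I), the boundary condition, and \eqref{sum} imply
\begin{gather}
\cE_3\ge c\sum_qc_q\mathbf 1_q-C\|F\|\quad\text{on }\mathbb B,\qquad (\cE_1,\cE_2)=-\cE_3\nabla\psi,\label{low}\\
\|F\|_{H^s}^2\lesssim\sum_{k,q}4^{k\sigma}|q|c_q^2 .\label{atoms}
\end{gather}

III) Take $c_q=1$ for the squares of a single generation $k$, and $c_q=0$ otherwise. Then $\|F\|\lesssim2^{-k/2}$, so that $\cE_3\ge c/2$ on $\mathbb B$ if $k$ is large. Suppose that $\nabla\psi$ is locally a multiplier of $H^{\tau-1/2}$ for some $\tau>1/2$, as is true for $\tau=s_0$. Put $\tau_1=\min\{s,\tau+1\}$. Composition with the chart \eqref{chart} preserves $H^{\tau_1}$, whence $\cE\in H^{\tau_1-1/2}_{\rm loc}$. As $\cE$ is bounded, \eqref{low} shows that
\[
\nabla\psi=-(\cE_1,\cE_2)/\cE_3\in H^{\tau_1-1/2}_{\rm loc}(\mathbb B).
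\]
If $s>3/2$, then $\tau_1>3/2$ and this space is an algebra. We can thus repeat the argument with $\tau_1$ in place of $\tau$, and reach \MM s after finitely many steps.

IV) Let $s\le3/2$, so that $\tau_1=s$ and $\sigma\le1$. Take a cutoff $\zeta$ supported in $\frac12\mathbb B$ which equals $1$ near the base point, and put $b=\zeta\nabla\psi$. By step III) we have $b\in H^\sigma$, so the measure $d\fm_b=\sum_k4^{k\sigma}|b_k|^2dx'$ is finite.

Let $F$ be a general finite sum, and let $\tilde\zeta$ be a cutoff which equals $1$ on $\mathbb B$. Both $\tilde\zeta\cE_3$ and $b\tilde\zeta\cE_3=-\zeta(\cE_1,\cE_2)$ are bounded in $H^\sigma$ by $C\|F\|_{H^s}$. Estimate \eqref{comm} therefore gives $\int_{\mathbb B}\cE_3^2\,d\fm_b\lesssim\|F\|_{H^s}^2$. With \eqref{low} and \eqref{atoms} we obtain
\[
\int_{\mathbb B}\Big(\sum_{k,q}c_q\mathbf 1_q\Big)^2d\fm_b\lesssim\sum_{k,q}4^{k\sigma}|q|c_q^2 ,
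\]
which extends to infinite sums by monotone convergence.

For $w\in H^\sigma(\R^2)$ we choose $c_q=\sup_q|w_k|$. Then $|w|\le C\|w\|+\sum c_q\mathbf 1_q$ almost everywhere on $\mathbb B$. The Plancherel--P\'olya inequality yields $\int_{\mathbb B}|w|^2d\fm_b\lesssim\|w\|_{H^\sigma}^2$. Outside $\mathbb B$ the density of $\fm_b$ is bounded, since $b$ is supported in $\frac12\mathbb B$. Hence $b\in\cM(H^\sigma)$ by Lemma~\ref{bdry}. The Lipschitz function $\psi\nabla\zeta$ is a multiplier as well, and so $\nabla(\zeta\psi)\in\cM(H^\sigma)$. This is \MM s.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} C. Audiard, \emph{On the sharp regularity of solutions to hyperbolic boundary value problems}, arXiv:2206.13293.
\bibitem{BiS} M. Sh. Birman and M. Z. Solomyak, \emph{The Maxwell operator in domains with a nonsmooth boundary}, Siberian Math. J. 28 (1987), 12--24.
\bibitem{BG} D. Breit and A. Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.
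\bibitem{BS} N. Burq and R. Schippa, \emph{Strichartz estimates for Maxwell equations on domains with perfectly conducting boundary conditions}, arXiv:2304.13368.
\bibitem{CS} C. H. A. Cheng and S. Shkoller, \emph{Solvability and regularity for an elliptic system prescribing the curl, divergence, and partial trace of a vector field on Sobolev-class domains}, arXiv:1408.2469.
\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978), 177--202.
\bibitem{El} M. Eller, \emph{On symmetric hyperbolic boundary problems with nonhomogeneous conservative boundary conditions}, SIAM J. Math. Anal. 44 (2012), 1925--1949.
\bibitem{Fi} N. Filonov, \emph{Principal singularities of the magnetic field component in resonators with a boundary of a given class of smoothness}, St. Petersburg Math. J. 9 (1998), 379--390.
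\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{LPS} I. Lasiecka, M. Pokojovy, and R. Schnaubelt, \emph{Exponential decay of quasilinear Maxwell equations with interior conductivity}, arXiv:1810.12390.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.
\bibitem{RM} J. Rauch and F. Massey, \emph{Differentiability of solutions to hyperbolic initial-boundary value problems}, Trans. Amer. Math. Soc. 189 (1974), 303--318.
\bibitem{Sp} M. Spitz, \emph{Regularity theory for nonautonomous Maxwell equations with perfectly conducting boundary conditions}, arXiv:1805.00671.
\bibitem{Sp2} M. Spitz, \emph{Local wellposedness of nonlinear Maxwell equations with perfectly conducting boundary conditions}, arXiv:1805.00684.
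\bibitem{Tr} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.
\bibitem{Wi} K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. 21 (1967), 17--37.
\end{thebibliography}
\end{document}
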